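\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\usepackage{mathrsfs}

\begin{document}

\title{Brightness limits of cavity-enhanced spontaneous four wave mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine how bright a lossy $\chi^{(3)}$ cavity can be as a source of photon pairs when its output coupler may be any passive, causal linear network. We present an expression in closed form for the largest flux enhancement, which holds for any finesse and pump waveform and is approached by flat-top couplers. For low and equal signal and idler losses it lies $37\%$ above the flux of the optimally coupled conventional cavity, and one auxiliary ring already gains $25\%$. For matched signal and idler resonances we obtain the exact trade-off between flux and extraction efficiency. We also prove that with a conventional coupler the brightness must vanish at least linearly as the heralded purity tends to one, whatever the pump shape. Flat-top couplers remove this restriction, and yield factorable pairs with a brightness within a constant factor of a bound obeyed by all couplers.
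\end{abstract}

\maketitle

\section{Introduction}

Optical cavities are widely used to narrow the spectrum and raise the flux of photon pairs produced by parametric downconversion~\cite{ou} and by spontaneous four wave mixing (SFWM)~\cite{helt,garay}. The resulting sources are of interest for atom-photon interfaces and for the heralding of single photons. They are judged by their brightness at a given pump level, by the probability that the photons leave the cavity before being lost, and by the purity of the heralded photon. In this paper we ask which values of these quantities are possible for a given nonlinear cavity, if the element which couples it to the outside can be chosen freely.

Our starting point is the theory of Garay-Palmett, Jeronimo-Moreno and U'Ren~\cite{garay}. For a lossless cavity with a mirror of constant reflectivity, they showed that resonance at both the signal and idler frequencies enhances the flux, and they estimated the enhancement as $\sqrt{2\mathscr{F}}$, where $\mathscr{F}$ is the coefficient of finesse. Later work included loss and optimized the coupling strength~\cite{vernon16,guo,lukens}. For a continuous-wave pump, the best of these designs couples the pump critically and overcouples the signal and idler~\cite{lukens}. Stronger coupling then trades flux for heralding efficiency~\cite{vernon16}, as has recently been measured~\cite{moses}. For a pulsed pump, the purity of about $92\%$ given by a simple ring~\cite{helt} can be raised by broadening the pump resonance~\cite{vernon17,borghi} or by shaping the pump~\cite{christensen}. A loss of brightness was found in doing so~\cite{christensen,burridge,lukens}, but we know of no proof that it is unavoidable.

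In these works each resonance sees a coupling which is constant across its width. We call this a \emph{constant coupler}, and allow the constants to differ among the pump, signal and idler. A Bragg grating or a chain of rings can have a much richer response, and auxiliary rings have been proposed for loading and unloading a SFWM cavity~\cite{chuprina}. Here we optimize over all such responses. Our main results are the maximum flux enhancement, Eq.~(\ref{Emax}), the optimal trade-off between flux and extraction, Eq.~(\ref{front}), and the laws for the brightness of pure photons, Eqs.~(\ref{nogo})--(\ref{univ}). In the last case the advantage over every constant coupler grows without bound as the required purity approaches one.

The constraint which underlies our flux limit is that of Bode and Fano for impedance matching~\cite{bode,fano}. Chaudhuri \emph{et al.}~\cite{chaudhuri} applied it to dark-matter receivers. In one limit their figure of merit is the same integral as our single-mode, equal-loss flux, and the constants $0.4$ and $8/27$ which appear below occur in their work. To our knowledge the application to photon pairs is new, as are the solution for arbitrary finesse and unequal losses and the results on extraction and purity.

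\section{The two-photon state for an arbitrary coupler}
\label{Sec:state}

We work to lowest order in the nonlinearity, with a classical undepleted pump, and neglect power-dependent shifts of the resonances. The coupler is linear and time independent. Frequencies are detunings from central values which satisfy energy conservation. We write $\mu=s,i$ for the signal and idler, and omit this label where possible.

\subsection{Spectral-domain description for arbitrary finesse}
\label{Sec:spec}

Let us consider the cavity of Ref.~\cite{garay}, in which the pump is not resonant and the pairs exit through mirror 2. We make two changes. First, each round trip, of duration $\tau$, reduces the amplitude by $\rho=e^{-\Lambda/2}<1$. Second, the amplitudes $r_2(\omega)$ and $t_2(\omega)$ of mirror 2 are arbitrary, subject to causality and passivity. Thus $r_2$ is analytic with $|r_2|\le1$ in the upper half plane, and $|r_2|^2+|t_2|^2\le1$ on the real axis. Summing over round trips gives the joint spectral intensity $|F(\omega_s,\omega_i)|^2\mathscr{A}_s(\omega_s)\mathscr{A}_i(\omega_i)$, with
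\begin{equation}
\mathscr{A}(\omega)=\frac{|t_2(\omega)|^2}{|1-\rho\, r_2(\omega)e^{i\omega\tau}|^2}.
\label{airy}
\end{equation}
Here $F$ is the joint amplitude of the same lossy medium without a cavity, and constant phases are included in $r_2$.

It is convenient to introduce
\begin{equation}
S(\omega)=\frac{\rho-r_2e^{i\omega\tau}}{1-\rho\, r_2e^{i\omega\tau}},\qquad \ell(\omega)=-\ln|S(\omega)|^2 .
\label{S}
\end{equation}
The function $S$ is analytic with $|S|\le1$ in the upper half plane. Since $1-|S|^2=(1-\rho^2)(1-|r_2|^2)/|1-\rho r_2e^{i\omega\tau}|^2$, we have
\begin{equation}
T\equiv(1-e^{-\Lambda})\mathscr{A}\le1-e^{-\ell},
\label{T}
\end{equation}
with equality for a lossless mirror.

For a bounded analytic function, $\ln|S|$ is at most the Poisson integral of its boundary values~\cite{garnett}. At $\omega_0+iy$ we have $|r_2e^{i\omega\tau}|\le e^{-y\tau}$. Provided that $e^{-y\tau}<\rho$, it follows that
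\begin{align}
\int\frac{d\omega}{\pi}\frac{y\,\ell(\omega)}{(\omega-\omega_0)^2+y^2}&\le-\ln|S(\omega_0+iy)|^2\nonumber\\
&\le2\ln\frac{1-\rho e^{-y\tau}}{\rho-e^{-y\tau}}\equiv\Lambda(y).
\label{poisson}
\end{align}
Note that $\Lambda(y)\to\Lambda$ exponentially in $y\tau$. The round-trip loss therefore limits the spectral average of $\ell$, whatever the mirror.

Conversely, let $\ell\ge0$ be any bounded function with mean $\Lambda$ and period $2\pi/\tau'$, where $\tau'\ge\tau$. With $\zeta=e^{i\omega\tau'}$, we define
\begin{equation}
S=\exp\left[-\int_0^{2\pi}\frac{d\phi}{4\pi}\,\frac{e^{i\phi}+\zeta}{e^{i\phi}-\zeta}\,\ell(\phi/\tau')\right].
\end{equation}
Then $|S|^2=e^{-\ell}$ for real $\omega$, and $S=\rho$ at $\zeta=0$. The function $r_2e^{i\omega\tau}=(\rho-S)/(1-\rho S)$ vanishes at $\zeta=0$, so by the Schwarz lemma $r_2$ is causal and passive.

Profiles with steps or gaps are understood as limits of finite structures. Indeed, $\ell$ can be approximated in the mean by $\ln(1+1/q)$, where $q$ is a positive trigonometric polynomial, scaled so as to preserve the mean $\Lambda$. By the Fej\'er-Riesz theorem, $q=|q_1(\zeta)|^2$ and $1+q=|q_2(\zeta)|^2$ for polynomials without zeros in the unit disk. The choice $S=q_1/q_2$, $t_2=\sqrt{1-\rho^2}/(q_2-\rho q_1)$ is a lossless filter of finite order, of the type built from mirror stacks or coupled rings~\cite{madsen}.

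\subsection{Description of a single cavity mode}
\label{Sec:mode}

At high finesse each wave may be described by one mode~\cite{helt,vernon15}, with amplitude loss rate $\gamma=\Lambda/2\tau$. We now let the pump $(p)$ be resonant as well. Each mode has the response
\begin{equation}
\chi(\omega)=\frac{1}{\gamma-i\omega+\Sigma(\omega)} .
\end{equation}
The coupler enters through $\Sigma$, which is analytic with $\mathrm{Re}\,\Sigma\ge0$ in the upper half plane and satisfies $\Sigma(iy)/y\to0$ as $y\to\infty$. A constant coupler has $\Sigma=\kappa$. A photon placed in the mode leaves it with spectral density $D=2\,\mathrm{Re}\,\chi$, of which $2\gamma|\chi|^2$ is intrinsic loss. The density $A$ which reaches the output therefore obeys
\begin{equation}
A\le D-2\gamma|\chi|^2,
\label{A}
\end{equation}
with equality for a lossless coupler. Defining $S=1-2\gamma\chi$, $T=2\gamma A$ and $\ell=-\ln|S|^2$, we recover $T\le1-e^{-\ell}$. The escape probability is $\eta=\int A\,d\omega/2\pi$.

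We will need three sum rules. Since $y\chi(iy)\to1$, the limit $y\to\infty$ of the Poisson formula for $\mathrm{Re}\,\chi$, and of the Poisson inequality for $\ln|S|$, gives
\begin{equation}
\int\frac{d\omega}{2\pi}D=1,\qquad \int d\omega\,\ell\le4\pi\gamma .
\label{sum}
\end{equation}
The second relation is the Bode-Fano limit. Furthermore, $\gamma|\chi|^2\le\mathrm{Re}\,\chi$ in the upper half plane. Hence $\chi$ is in the Hardy space $H^2$ and $\int\chi^2d\omega=0$, which means that $\int D^2d\omega=2\int|\chi|^2d\omega$. For a lossless coupler, integration of Eq.~(\ref{A}) then yields
\begin{equation}
\int\frac{d\omega}{2\pi}D^2=\frac{1-\eta}{\gamma}.
\label{sum3}
\end{equation}

Any bounded $\ell\ge0$ of compact support with $\int\ell\,d\omega=4\pi\gamma$ can be realized. We take
\begin{equation}
S(\omega)=\exp\left[-\frac{i}{2\pi}\int\frac{\ell(x)\,dx}{\omega-x}\right].
\label{outer}
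\end{equation}
The function $Z=\gamma(1+S)/(1-S)$ has a positive real part, and $Z(iy)/y\to1$. By the Herglotz representation, $\Sigma=Z+i\omega$ is then an admissible coupler. Finite approximations follow as before, with $q$ a polynomial in $\omega$.

Let the interaction be $\hbar V(t)\hat a_s^\dagger\hat a_i^\dagger+\mathrm{H.c.}$, where $V=g\,a(t)^2$, $g$ is the nonlinear coupling rate and $a$ is the intracavity pump amplitude. Denoting Fourier transforms by a tilde, the number of pairs delivered per pulse is
\begin{equation}
N=\iint\frac{d\omega_sd\omega_i}{(2\pi)^2}|\tilde V(\omega_s+\omega_i)|^2A_s(\omega_s)A_i(\omega_i).
\label{N}
\end{equation}
Replacing $A_\mu$ by $D_\mu$ counts photon $\mu$ whether or not it is delivered. The heralding efficiency $H_\mu$ is the ratio of $N$ to the result of this replacement. An incident pulse $\alpha(\omega)$ with $U=\int|\alpha|^2d\omega/2\pi$ photons produces $|\tilde a|^2=A_p|\alpha|^2$. By the Cauchy-Schwarz inequality and Eq.~(\ref{sum}), $|a(t)|^2\le U$, so that
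\begin{equation}
|V(t)|\le v\equiv gU
\label{v}
\end{equation}
for every pulse shape and pump coupler. For a monochromatic pump with photon flux $\Phi$, the rate of delivered pairs is
\begin{equation}
R=[g\Phi A_p(0)]^2C,\quad C=\int\frac{d\omega}{2\pi}A_s(\omega)A_i(-\omega).
\label{R}
\end{equation}
Here $A_p(0)\le1/2\gamma_p$, with equality at critical coupling.

\subsection{Temporal-domain description and an expression for the purity}
\label{Sec:time}

Let us now take constant signal and idler couplers, with $\Gamma_\mu=\gamma_\mu+\kappa_\mu$ and $\Gamma=\Gamma_s+\Gamma_i$. Any detuning may be absorbed in the phase of $V$. The amplitude for the photons to leave their modes at times $t_s$ and $t_i$ is
\begin{equation}
\psi(t_s,t_i)=2\sqrt{\Gamma_s\Gamma_i}\,e^{-\Gamma_st_s-\Gamma_it_i}\,G(\min\{t_s,t_i\}),
\end{equation}
where $G(\theta)=\int_{-\infty}^\theta V(u)e^{\Gamma u}du$. The number of generated pairs is $N_g=\|\psi\|^2$. The delivered pairs have the same temporal shape, with $H_\mu=\kappa_\mu/\Gamma_\mu$ and $N=H_sH_iN_g$.

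Writing the heralded purity as $P=1-\epsilon$, and expanding the square below, one has
\begin{equation}
N_g^2\epsilon=2\int_{\substack{t_s<t_s'\\ t_i<t_i'}}\left|\det\begin{pmatrix}\psi(t_s,t_i)&\psi(t_s,t_i')\\ \psi(t_s',t_i)&\psi(t_s',t_i')\end{pmatrix}\right|^2 ,
\end{equation}
where the integral runs over all four times. We split $\psi=\psi_\theta^-+\psi_\theta^+$ into the parts generated by the pump before and after a time $\theta$, and set $\theta=\max\{t_s,t_i\}$. If $\min\{t_s',t_i'\}\le\theta$ the determinant vanishes. Otherwise its dependence on $G$ is
\[
G(\min\{t_s,t_i\})\,[G(\min\{t_s',t_i'\})-G(\theta)] .
\]
In both cases it equals $\psi(t_s,t_i)\psi^+_\theta(t_s',t_i')$. We thus obtain
\begin{equation}
N_g^2\epsilon=2\int n(\theta)\,dB(\theta),
\label{purity}
\end{equation}
where $n(\theta)=\|\psi_\theta^+\|^2$, and $B(\theta)$ is the integral of $|\psi|^2$ over $t_s,t_i<\theta$. In physical terms, the state is entangled to the extent that one pair could leave the cavity while the pump is still able to create another. As a check, $\Gamma_s=\Gamma_i$ and $V\propto e^{-\Gamma t}$ for $t>0$ give $P=11/12$, the known value for a simple ring driven by a short pulse.

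\section{Specific source designs}
\label{Sec:design}

In this section we present three single-mode designs, all with intrinsic loss rate $\gamma$ for each wave. For comparison, equal constant couplers give $C=\kappa^2/(\kappa+\gamma)^3$. Its maximum is
\begin{equation}
C=\frac{4}{27\gamma},
\label{Cconst}
\end{equation}
at $\kappa=2\gamma$, where $H=2/3$. By the Cauchy-Schwarz inequality, unequal constants do no better.

The first design is the \emph{flat-top coupler}, with $\ell=\ell_0$ for $|\omega|<W/2$ and $\ell=0$ elsewhere, where $W=4\pi\gamma/\ell_0$. Writing $T_0=1-e^{-\ell_0}$, and using this coupler for both photons, we find
\begin{equation}
\eta=\frac{T_0}{\ell_0},\qquad C=\frac{T_0^2}{2\gamma\ell_0}.
\label{flat}
\end{equation}
Eq.~(\ref{outer}) gives $S=[(\omega-W/2)/(\omega+W/2)]^{i\ell_0/2\pi}$. Its average over the band is a beta integral, equal to
\begin{equation}
k(\ell_0)\equiv\frac{\ell_0}{e^{\ell_0}-1}.
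\label{k}
\end{equation}
Since $D=(1-\mathrm{Re}\,S)/\gamma$, the continuous-wave heralding efficiency is $H=T_0/[2-2k(\ell_0)]$.

The second design couples the cavity to the output through one lossless auxiliary ring, so that $\Sigma=J^2/(\kappa-i\omega)$. With $\beta_1=\gamma+\kappa$ and $\beta_2=\gamma\kappa+J^2$, we have $A=2\kappa J^2/[(\beta_2-\omega^2)^2+\beta_1^2\omega^2]$, and a contour integration gives
\begin{equation}
C=\frac{\kappa^2J^4(\beta_1^2+\beta_2)}{\beta_1^3\beta_2^3}.
\label{aux}
\end{equation}
For $\kappa=3\gamma$ and $J^2=12\gamma^2$ this is $0.186/\gamma$, which is $25.6\%$ above Eq.~(\ref{Cconst}). If a part $\gamma_a$ of $\kappa$ is loss, $C$ is multiplied by $(1-\gamma_a/\kappa)^2$, and an advantage remains for $\gamma_a<0.32\gamma$.

The third design produces factorable pairs. With flat-top signal and idler couplers, it is enough that $\tilde V(\Omega)$ be constant for $|\Omega|\le W$. To achieve this, we take $M\ge2$ adjacent intervals of width $d=2W/(M-1)$, and on the $n$th we set
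\begin{equation}
\tilde a=a_0c_n,\qquad c_n=4^{-n}\binom{2n}{n},\qquad 0\le n<M .
\end{equation}
This is a discrete form of the inverse-square-root profile known from autoconvolution problems~\cite{schinzel}. The $c_n$ are the Taylor coefficients of $(1-x)^{-1/2}$, so that $\sum_{j=0}^nc_jc_{n-j}=1$. The function $\tilde V=g\,\tilde a*\tilde a/2\pi$ is linear between nodes spaced by $d$. It equals $V_0=ga_0^2d/2\pi$ at $M$ consecutive nodes, and is smaller at the others. We center the resulting plateau, of width $2W$, on $\Omega=0$. The delivered state is then exactly factorable, with $N=\eta^2V_0^2$. Because $|\tilde V|\le V_0$ everywhere, Eq.~(\ref{sum}) implies that $H_\mu\ge\eta$, and that at least a fraction $\eta^2$ of the generated pairs is delivered.

For the pump coupler we choose $\ell_p=\lambda c_n$ on the same intervals. With $\sigma_M=\sum_{n<M}c_n=2Mc_M$, Eq.~(\ref{sum}) is saturated for $\lambda=4\pi\gamma/(d\sigma_M)$. Since $c_n\le1$, we have $2\gamma A_p\ge\eta_p\lambda c_n$, where $\eta_p=(1-e^{-\lambda})/\lambda$. The required pulse therefore contains
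\begin{equation}
U=\int\frac{d\omega}{2\pi}\frac{|\tilde a|^2}{A_p}\le\frac{a_0^2d^2\sigma_M^2}{4\pi^2\eta_p}
\end{equation}
photons. Eliminating $a_0$, we arrive at
\begin{equation}
P=1,\qquad N\ge\left(\frac{\eta_pQ_MT_0}{4}\right)^2\frac{v^2}{\gamma^2},
\label{pure}
\end{equation}
where $Q_M=(M-1)/\sigma_M^2$. Stirling's formula gives $Q_M\to\pi/4$ for large $M$.

\section{Photon-pair rate of emission}

\subsection{Maximum flux enhancement}

We first solve a general maximization problem. Let $dm$ be a measure of total mass at most $X$, and suppose that $T_\mu\le1-e^{-\ell_\mu}$ and $\int\ell_\mu dm\le L_\mu$. We define
\begin{equation}
\Psi(x)=x\,(1-e^{-L_s/x})(1-e^{-L_i/x}).
\end{equation}
The function $k(\ell)$ of Eq.~(\ref{k}) is the derivative of $\ln(1-e^{-\ell})$ with respect to $\ln\ell$, and it decreases from $1$ to $0$. It follows that $d\ln\Psi/d\ln x=1-k(L_s/x)-k(L_i/x)$ decreases from $1$ to $-1$, so $\Psi$ has a unique maximum $x_*$ in $(0,X]$. Let $\ell_\mu^*=L_\mu/x_*$ and $k_\mu=k(\ell_\mu^*)$. Either $k_s+k_i=1$, or else $k_s+k_i<1$ and $x_*=X$.

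Because $\ln(1-e^{-\ell})$ is concave in $\ln\ell$, it lies below its tangent:
\begin{equation}
1-e^{-\ell_\mu}\le(1-e^{-\ell_\mu^*})(\ell_\mu/\ell_\mu^*)^{k_\mu}.
\end{equation}
In both of the above cases, H\"older's inequality gives $\int\ell_s^{k_s}\ell_i^{k_i}dm\le L_s^{k_s}L_i^{k_i}x_*^{1-k_s-k_i}$. Combining these relations, we obtain
\begin{equation}
\int T_sT_i\,dm\le\Psi(x_*).
\label{holder}
\end{equation}
Equality holds if $T_\mu=1-e^{-\ell_\mu^*}$ on a common set of measure $x_*$.

Let $E$ be the flux of the cavity of Sec.~\ref{Sec:spec} divided by the flux without a cavity. For any pump, $E$ is a weighted mean, over the sum frequency $\Omega$, of $\int w(\omega)\mathscr{A}_s(\omega)\mathscr{A}_i(\Omega-\omega)d\omega$. Here $w\propto|F(\omega,\Omega-\omega)|^2$ is the normalized phasematching envelope. If $w$ is a positive superposition of Lorentzians of half width $y$, Eq.~(\ref{poisson}) shows that Eq.~(\ref{holder}) applies with $dm=w\,d\omega$, $X=1$ and $L_\mu=\Lambda_\mu(y)$.

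For a general envelope of fixed shape and width $\Delta$, we replace $w$ by its convolution with such a Lorentzian. Since $T_sT_i\le1$, the error is at most the $L^1$ distance between the two envelopes, which vanishes as $y/\Delta\to0$. When the envelope spans many free spectral ranges we can take $1/\tau\ll y\ll\Delta$. In this limit $E\le E_{\max}$ for all mirrors and pumps, with
\begin{equation}
E_{\max}=\max_{0<x\le1}\frac{x\,(1-e^{-\Lambda_s/x})(1-e^{-\Lambda_i/x})}{(1-e^{-\Lambda_s})(1-e^{-\Lambda_i})}.
\label{Emax}
\end{equation}
The same bound holds if the mirror is periodic in the free spectral range and $w$ is uniform over one period, as for the single-mode filter of Ref.~\cite{garay}. In that case Jensen's inequality for $\ln|S|$ gives directly that the mean of $\ell$ is at most $\Lambda$.

The bound is sharp. We take a monochromatic pump and $\tau'=\max\{\tau_s,\tau_i\}$, and use the construction of Sec.~\ref{Sec:spec} with $\ell_\mu=\Lambda_\mu/x_*$ on a fraction $x_*$ of each period. Placing the signal and idler bands at opposite detunings gives equality in Eq.~(\ref{holder}).

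Eq.~(\ref{Emax}) shows that an enhancement is possible if and only if $k(\Lambda_s)+k(\Lambda_i)>1$. For equal losses, let $\ell_*=1.2564$ be the positive root of $e^{\ell}=1+2\ell$. Then
\begin{equation}
E_{\max}=\frac{c_*\Lambda}{(1-e^{-\Lambda})^2},\quad c_*=\frac{(1-e^{-\ell_*})^2}{\ell_*}=0.4073,
\end{equation}
for $\Lambda<\ell_*$. Beyond this round-trip loss, equal to $5.46$~dB, no mirror can increase the flux. Note also that if the idler sees no mirror, the concavity of $1-e^{-\ell}$ gives $E\le1$. The absence of enhancement in a singly resonant cavity~\cite{garay} thus extends to every mirror.

For a constant reflectivity $r=|r_2|$, averaging the square of Eq.~(\ref{airy}) over one period gives
\begin{equation}
E=\frac{(1-r^2)^2(1+\rho^2r^2)}{(1-\rho^2r^2)^3}.
\end{equation}
Without loss this tends to $\sqrt{\mathscr{F}}/2$ at high finesse, so the estimate of Ref.~\cite{garay} has the correct scaling but is too large by $2\sqrt2$. For small loss its maximum is $8/(27\Lambda)$, whereas $E_{\max}\simeq c_*/\Lambda$.

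For a single mode we apply Eq.~(\ref{holder}) with $dm=d\omega$ and $L_\mu=4\pi\gamma_\mu$. The pairs whose signal photon falls within a window of width $X$, such as the acceptance band of an atomic memory, satisfy
\begin{equation}
C\le\max_{W\le X}\frac{W(1-e^{-4\pi\gamma_s/W})(1-e^{-4\pi\gamma_i/W})}{8\pi\gamma_s\gamma_i},
\end{equation}
with equality for flat-top couplers of common width. For equal losses and no window, Eq.~(\ref{R}) then gives the sharp limit
\begin{equation}
R\le\frac{c_*\,g^2\Phi^2}{8\gamma_p^2\gamma}.
\label{Rmax}
\end{equation}
This is $27c_*/8=1.37$ times the best rate for constant couplers. It is reached at $W\simeq10\gamma$, where the heralding efficiency is $0.715$ rather than $2/3$. The auxiliary-ring design of Eq.~(\ref{aux}) attains $91\%$ of the limit.

\subsection{Flux and extraction efficiency}

Pairs which are generated but not delivered intact contribute noise. We therefore consider the extraction efficiency $Y$, the ratio of delivered to generated pairs, for a monochromatic pump. In this subsection we assume matched resonances, $\gamma_s=\gamma_i=\gamma$ and $\chi_i(-\omega)=\chi_s(\omega)^*$. Loss in the coupler lowers both $C$ and $Y$ at fixed $\chi$, so we may take it to be absent.

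Let $\bar T=\int T^2d\omega/\int T\,d\omega$. Since $\int T\,d\omega=4\pi\gamma\eta$, Eq.~(\ref{sum3}) gives
\begin{equation}
C=\frac{\eta\bar T}{2\gamma},\qquad Y=\frac{\eta\bar T}{2(1-\eta)}.
\label{CY}
\end{equation}
The function $-\ln(1-T)/T$ is convex. Applying Jensen's inequality with weight $T\,d\omega$, and using Eq.~(\ref{sum}), we find $\eta\le\bar T/[-\ln(1-\bar T)]$. Both quantities in Eq.~(\ref{CY}) increase with $\eta$, so that $C\le C_0(\bar T)$ and $Y\le Y_0(\bar T)$, where
\begin{equation}
C_0(T_0)=\frac{T_0^2}{2\gamma\ell_0},\qquad Y_0(T_0)=\frac{T_0^2}{2(\ell_0-T_0)},
\label{front}
\end{equation}
and $\ell_0=-\ln(1-T_0)$. Now $1/Y_0=\sum_{n\ge0}2T_0^n/(n+2)$ increases with $T_0$, as does $C_0$ for $\ell_0\le\ell_*$. In this range, the requirement $Y\ge Y_0(T_0)$ forces $\bar T\le T_0$, and hence $C\le C_0(T_0)$. By Eq.~(\ref{flat}), the flat-top coupler attains both values. Eq.~(\ref{front}) is therefore the optimal trade-off curve.

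Constant couplers give $C=Y(1-\sqrt Y)/\gamma$. As $Y\to1$ this behaves as $(1-Y)/2\gamma$, while $C_0\simeq3(1-Y)/4\gamma$. At high extraction efficiency the attainable flux is thus $50\%$ larger than for constant couplers.

\subsection{Absolute brightness and purity}

Let us now turn to a pulsed pump. The natural unit of brightness is
\begin{equation}
N_0=\frac{v^2(1-H_s)(1-H_i)}{\gamma_s\gamma_i}.
\end{equation}
We begin with constant signal and idler couplers, for which $N_0=v^2/\Gamma_s\Gamma_i$. The only property of the pump that we use is Eq.~(\ref{v}).

In the notation of Sec.~\ref{Sec:time}, let $m(\theta)=e^{-\Gamma\theta}|G(\theta)|\le v/\Gamma$. Then $m^2$ is the probability that both photons are in the cavity at time $\theta$. The probability that only the signal remains is
\begin{equation}
p_s(\theta)=2\Gamma_i\int_0^\infty m(\theta-x)^2e^{-2\Gamma_sx}dx,
\end{equation}
and $p_i$ follows by exchanging labels. Direct integration gives $b\equiv\|\psi_\theta^-\|^2=B+K$, with $K=m^2+p_s+p_i$. Denoting $\theta$ derivatives by a prime, it also gives
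\begin{equation}
B'=2\Gamma_sp_s+2\Gamma_ip_i,\qquad K'\le b'\le2vm .
\label{rates}
\end{equation}

The bound on $V$ limits how quickly $m$ can grow. Writing $m=m(\theta)$, we have
\begin{equation}
m(\theta-x)e^{-\Gamma x}\ge z(x)\equiv m-v(1-e^{-\Gamma x})/\Gamma .
\end{equation}
Here $-dz/dx=v-\Gamma m+\Gamma z$. Changing variable to $z$ and using the Cauchy-Schwarz inequality,
\begin{equation}
\frac{p_s}{2\Gamma_i}\ge\int_0^m\frac{z^2dz}{v-\Gamma m+\Gamma z}\ge\frac{(m^2/2)^2}{m(v-\Gamma m/2)}.
\end{equation}
Thus $p_s\ge\Gamma_im^3/(2v-\Gamma m)$, and likewise $p_i\ge\Gamma_sm^3/(2v-\Gamma m)$. These imply
\begin{equation}
\Gamma_sp_s(v-\Gamma_im)+\Gamma_ip_i(v-\Gamma_sm)\ge\Gamma_s\Gamma_im^3,
\end{equation}
which is the statement $vB'\ge2\Gamma_s\Gamma_imK$. Together with Eq.~(\ref{rates}), it gives $N_0B'\ge KK'$. Integrating from $\theta=-\infty$, we find $K^2\le2N_0B$, or
\begin{equation}
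b\le B+\sqrt{2N_0B}.
\label{bB}
\end{equation}

The function $n(\theta)$ goes continuously from $N_g$ to $0$. For $0<\nu<N_g$, let $B_\nu$ be the value of $B$ at the first time when $n=\nu$. Since $n>\nu$ at all earlier times, Eq.~(\ref{purity}) implies
\begin{equation}
\int_0^{N_g}B_\nu\,d\nu\le N_g^2\epsilon/2 .
\end{equation}
At that time the triangle inequality gives $b\ge f_\nu\equiv(\sqrt{N_g}-\sqrt\nu)^2$, and so $f_\nu\le B_\nu+\sqrt{2N_0B_\nu}$. We multiply by $f_\nu$ and integrate over $\nu$. Using $f_\nu\le N_g$, $\int f_\nu^2d\nu=N_g^3/15$ and the Cauchy-Schwarz inequality, we obtain
\begin{equation}
\frac{N_g^3}{15}\le\frac{N_g^3\epsilon}{2}+\left(\frac{N_0N_g^5\,\epsilon}{15}\right)^{1/2}.
\end{equation}
For $\epsilon<2/15$, every source with constant signal and idler couplers therefore obeys
\begin{equation}
\frac{N}{N_0}\le\frac{15\,\epsilon\,H_sH_i}{(1-15\epsilon/2)^2}.
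\label{nogo}
\end{equation}
Neither pump shaping nor engineering of the pump resonance can prevent the brightness from vanishing as $P\to1$.

The third design of Sec.~\ref{Sec:design} is not subject to this restriction. As $\ell_0\to0$ we have $\eta_p\to1$ and $1-H_\mu\le1-\eta\simeq T_0/2$. Taking then $M\to\infty$ in Eq.~(\ref{pure}), we find
\begin{equation}
P=1,\qquad \liminf\frac{N}{N_0}\ge\left(\frac{\pi}{8}\right)^2=0.154 .
\label{limit}
\end{equation}
Compared with any constant-coupler source of purity $1-\epsilon$ and the same high heralding efficiencies, the gain is asymptotically at least $0.01/\epsilon$.

As a particular example, let $\ell_0=0.1$ and $M=5$. Then $H_\mu\ge\eta=0.9516$, and Eq.~(\ref{pure}) gives $N\ge2.27\times10^{-4}v^2/\gamma^2$ with $P=1$. By Eq.~(\ref{nogo}), a constant-coupler source with $H_\mu\ge\eta$ and $P\ge0.999$ has $N\le3.23\times10^{-5}v^2/\gamma^2$. The flat-top source is thus at least seven times brighter for the same pulse energy.

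External filters, which trade efficiency for purity~\cite{meyer}, cannot close this gap. Suppose that they reject a fraction $\xi$ of the pairs and leave a purity $1-\epsilon_f$. A filter cannot increase the largest singular value of the joint amplitude. The largest Schmidt weight $\lambda_1$ of any state satisfies $\lambda_1^2\le P\le\lambda_1$, so the unfiltered state has $\lambda_1\ge(1-\xi)(1-\epsilon_f)$ and $\epsilon\le2(\epsilon_f+\xi)$. If a fraction $1-\delta$ of the generated pairs must be delivered, Eq.~(\ref{nogo}) limits $N\gamma^2/v^2$ to order $\delta^2(\epsilon_f+\delta)$. The flat-top source reaches order $\delta^2$.

Finally, we show that no coupler can improve on the scaling of Eq.~(\ref{limit}). Up to local phases, the delivered amplitude is the operator $\sqrt{A_s}\,\mathcal{V}\sqrt{A_i}$, where $\mathcal{V}$ has kernel $\tilde V(\omega_s+\omega_i)$ and, by Eq.~(\ref{v}), norm at most $v$. Let $\varphi_\mu$ be the leading Schmidt modes, and let $\langle\cdot\rangle$ denote an average over the delivered pairs. Then
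\begin{equation}
N\lambda_1\le v^2\prod_\mu\langle\varphi_\mu|A_\mu|\varphi_\mu\rangle\le\frac{v^2\langle A_s\rangle\langle A_i\rangle}{\lambda_1^2}.
\end{equation}
Eq.~(\ref{A}) and $|\chi|\ge D/2$ give $D-A\ge\gamma D^2/2$, so that $A\le D\le2(1-A/D)/\gamma$. The definition of $H$ gives $\langle D/A\rangle\le1/H$, and by convexity $\langle A/D\rangle\ge H$. Hence $\langle A_\mu\rangle\le2(1-H_\mu)/\gamma_\mu$. Since $P\le\lambda_1$, we conclude that
\begin{equation}
NP^3\le4N_0
\label{univ}
\end{equation}
for all passive couplers and all pump pulses. For equal losses and heralding efficiencies close to one, the best value of $N/N_0$ for factorable pairs thus lies between $(\pi/8)^2$ and $4$.

\section{Conclusions}

In this paper we have treated the output coupler of a SFWM cavity as a free function, restricted only by causality and passivity. We have obtained the exact maximum of the flux enhancement for any finesse and any signal and idler losses, together with the mirrors which approach it. For low and equal losses the maximum exceeds that of constant couplers by $37\%$. For matched resonances we have found the optimal trade-off between flux and extraction efficiency, along which the gain reaches $50\%$.

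For a pulsed pump we have shown that the conflict between brightness and purity is unavoidable with Lorentzian signal and idler resonances. It disappears with flat-top resonances, which deliver factorable pairs with the best possible dependence of brightness on heralding efficiency.

Our upper bounds apply to lossy as well as lossless couplers. Approaching them requires a coupler with much less loss than the nonlinear cavity, and the ideal flat-top response is a limit of filters of increasing order. We have not determined the optimal constant between Eqs.~(\ref{limit}) and (\ref{univ}), nor the extraction trade-off for unmatched resonances, and our analysis is restricted to low gain.

\begin{thebibliography}{99}

\bibitem{ou} Z. Y. Ou and Y. J. Lu, Phys. Rev. Lett. \textbf{83}, 2556 (1999).

\bibitem{helt} L. G. Helt, Z. Yang, M. Liscidini, and J. E. Sipe, Opt. Lett. \textbf{35}, 3006 (2010).

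\bibitem{garay} K. Garay-Palmett, Y. Jeronimo-Moreno, and A. B. U'Ren, ``Theory of cavity-enhanced spontaneous four wave mixing,'' arXiv:1309.2705.

\bibitem{vernon16} Z. Vernon, M. Liscidini, and J. E. Sipe, ``No free lunch: the tradeoff between heralding rate and efficiency in microresonator-based heralded single photon sources,'' arXiv:1512.04879.

\bibitem{guo} K. Guo \emph{et al.}, Photonics Res. \textbf{6}, 587 (2018).

\bibitem{lukens} J. M. Lukens, K. V. Myilswamy, A. Miloshevsky, and H.-H. Lu, ``Beyond critical coupling: optimal design considerations for spontaneous four-wave mixing in microring resonators,'' arXiv:2511.08563.

\bibitem{moses} N. Moses, M. J. Clark, A. S. Clark, S. K. Joshi, and I. I. Faruque, ``Heralding efficiency and brightness optimization of a micro-ring resonator via tunable coupling,'' arXiv:2602.06790.

\bibitem{vernon17} Z. Vernon \emph{et al.}, ``Truly unentangled photon pairs without spectral filtering,'' arXiv:1703.10626.

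\bibitem{borghi} M. Borghi, P. L. Pagano, M. Liscidini, D. Bajoni, and M. Galli, arXiv:2406.12476.

\bibitem{christensen} J. B. Christensen, J. G. Koefoed, K. Rottwitt, and C. J. McKinstrie, arXiv:1711.02401.

\bibitem{burridge} B. Burridge, I. I. Faruque, J. Rarity, and J. Barreto, arXiv:2004.13168.

\bibitem{chuprina} I. N. Chuprina, N. S. Perminov, D. Yu. Tarankova, and A. A. Kalachev, arXiv:1808.04435.

\bibitem{bode} H. W. Bode, \emph{Network Analysis and Feedback Amplifier Design} (Van Nostrand, 1945).

\bibitem{fano} R. M. Fano, J. Franklin Inst. \textbf{249}, 57 (1950).

\bibitem{chaudhuri} S. Chaudhuri, K. D. Irwin, P. W. Graham, and J. Mardon, ``Optimal electromagnetic searches for axion and hidden-photon dark matter,'' arXiv:1904.05806.

\bibitem{garnett} J. B. Garnett, \emph{Bounded Analytic Functions} (Springer, 2007), Chaps. I and II.

\bibitem{madsen} C. K. Madsen and J. H. Zhao, \emph{Optical Filter Design and Analysis} (Wiley, 1999).

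\bibitem{vernon15} Z. Vernon and J. E. Sipe, ``Spontaneous four-wave mixing in lossy microring resonators,'' arXiv:1502.05900.

\bibitem{schinzel} A. Schinzel and W. M. Schmidt, Acta Arith. \textbf{104}, 283 (2002).

\bibitem{meyer} E. Meyer-Scott \emph{et al.}, arXiv:1702.05501.

\end{thebibliography}

\end{document}
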